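\documentclass{amsart}
\usepackage{amssymb,amsmath,array,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Crossing Numbers of Kanenobu Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Qazaqzeh and Mansour that the Kanenobu knot $K(p,q)$ has crossing number $|p|+|q|+8$ whenever $pq<0$ and $|p|,|q|\geq 2$. This completes the determination of the crossing numbers of all Kanenobu knots. We show that these knots are not semi-adequate, and that their standard diagrams minimize the numbers of positive and of negative crossings separately. We also prove that the crossing number is additive for the connected sum of such a knot with any adequate knot.
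\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

For integers $p$ and $q$, let $D(p,q)$ be the standard diagram of the Kanenobu knot $K(p,q)$, as drawn in \cite{Kan2,QM}. It is a symmetric union of two $4$-crossing diagrams of the figure-eight knot, with two twist regions on the axis containing $p$ and $q$ half twists. Thus $D(p,q)$ has $|p|+|q|+8$ crossings. We use only the following standard properties of this family, which go back to Kanenobu \cite{Kan1,Kan2}.
\begin{itemize}
\item[(K1)] The two strands of each twist region are oppositely oriented. We fix the direction of twisting so that the crossings in the two regions have the signs of $p$ and $q$. Four of the other eight crossings are positive and four are negative.
\item[(K2)] For all $p$ and $q$, cutting the twisted band in either region gives the $2$-component unlink.
\item[(K3)] $K(p,q)=K(q,p)$, and the mirror image of $K(p,q)$ is $K(-p,-q)$.
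\item[(K4)] $K(0,0)=4_1\# 4_1$, $K(1,-1)=8_9$, and $K(1,0)$ is $8_8$ or its mirror image.
\end{itemize}

Kanenobu used these knots to show that infinitely many knots can have the same HOMFLYPT polynomial. The family also contains infinitely many knots with the same Khovanov homology \cite{Watson} and the same Khovanov-Rozansky homologies \cite{Lobb}. So none of these invariants alone can determine the crossing number $c(K(p,q))$.

Throughout the paper we write
\[
P=\max\{p,0\}+\max\{q,0\}, \qquad N=\max\{-p,0\}+\max\{-q,0\}.
\]
We denote by $c_+(D)$ and $c_-(D)$ the numbers of positive and negative crossings of a knot diagram $D$. By (K1), $c_+(D(p,q))=P+4$ and $c_-(D(p,q))=N+4$.

\subsection{The crossing numbers}
Qazaqzeh and Mansour \cite{QM} determined $c(K(p,q))$ when $pq>0$ or $\min\{|p|,|q|\}\leq 1$. In the remaining case, where $pq<0$ and $|p|,|q|\geq 2$, they conjectured that $D(p,q)$ is a minimal diagram. In this case the $Q$-polynomial has degree $|p|+|q|+5$, which is too small for Kidwell's bound \cite{Kidwell} to decide the question.

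We prove the conjecture by bounding the crossings of each sign separately.

\begin{theorem}\label{thm-signed}
Let $D$ be any diagram of $K(p,q)$.
\begin{enumerate}
\item If $P\neq 1$, then $c_-(D)\geq N+4$.
\item If $N\neq 1$, then $c_+(D)\geq P+4$.
\end{enumerate}
\end{theorem}

\begin{corollary}[The Qazaqzeh-Mansour conjecture]\label{cor-QM}
If $pq<0$ and $|p|,|q|\geq 2$, then
\[
c(K(p,q))=|p|+|q|+8,
\]
and every minimal diagram of $K(p,q)$ has writhe $p+q$.
\end{corollary}

\begin{proof}
Here $P,N\geq 2$, so both inequalities in Theorem \ref{thm-signed} apply. Both are equalities for $D(p,q)$. Hence $D(p,q)$ is minimal, and every minimal diagram has $c_+=P+4$ and $c_-=N+4$.
\end{proof}

The same argument applies whenever $P\neq 1$ and $N\neq 1$, and recovers the corresponding cases of \cite{QM}. These hypotheses cannot be dropped: $D(1,0)$ and $D(1,-1)$ have $9$ and $10$ crossings, and both represent $8$-crossing knots.

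\subsection{Semi-adequacy}
A knot is $A$-adequate, $B$-adequate or adequate if it has a diagram with that property, in the sense of Lickorish and Thistlethwaite \cite{LT}. It is semi-adequate if it is $A$-adequate or $B$-adequate. The definitions are recalled in Section \ref{sec-leading}.

The best known infinite families of knots with known crossing numbers are semi-adequate. They include the torus knots, the adequate knots \cite{Th}, the Montesinos knots \cite{LT}, and the Whitehead doubles treated by Kalfagianni and Lee \cite{KL}. See also Stoimenow \cite{St-cross}. The knots in Corollary \ref{cor-QM} are not semi-adequate, and this is what makes our lower bound sharp.

\begin{theorem}\label{thm-inadequate}
If $P\geq 2$, then $K(p,q)$ is not $A$-adequate. If $N\geq 2$, then $K(p,q)$ is not $B$-adequate.
\end{theorem}

\subsection{Connected sums}
The obstruction behind Theorem \ref{thm-inadequate} survives connected sum with an adequate knot. This gives the following case of the additivity conjecture for the crossing number.

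\begin{theorem}\label{thm-sum}
Suppose that $P\neq 1$ and $N\neq 1$. Then, for every adequate knot $J$,
\[
c(K(p,q)\# J)=|p|+|q|+8+c(J).
\]
In particular, this holds for every alternating knot $J$.
\end{theorem}

Our argument gains one crossing of each sign from the failure of semi-adequacy, however many summands fail to be semi-adequate. So it leaves the following question open.

\begin{question}
Is the crossing number additive for the connected sum of two of the knots in Corollary \ref{cor-QM}?
\end{question}

\subsection{Plan of the paper}
In Section \ref{sec-leading}, we review the extreme terms of the Kauffman polynomial of a diagram and compare them with the Kauffman bracket to obtain a test for $A$-adequacy. In Section \ref{sec-kanenobu}, we compute these terms for every $K(p,q)$ and prove Theorems \ref{thm-signed}, \ref{thm-inadequate} and \ref{thm-sum}.

Apart from the defining properties of the Kauffman polynomial and the Kauffman bracket, the proofs rely on (K1)--(K4), on Proposition \ref{prop-bracket}, and on the tabulated Kauffman polynomials of $4_1$, $8_8$ and $8_9$.

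\section{Leading Parts of the Kauffman Polynomial}\label{sec-leading}

The ideas in this section are due to Thistlethwaite \cite{Th} and Stoimenow \cite{St-coeff,St-cross}, who used the extreme terms of the Kauffman and Jones polynomials to bound crossing numbers and to obstruct semi-adequacy. We put them in the form that we need.

\subsection{Notation}
Let $D$ be a link diagram with $c$ crossings. Its \emph{all-$A$ state} is obtained by giving every crossing the $A$-smoothing. The graph $\G(D)$ has one vertex for each circle of this state. It has one edge for each crossing, joining the circles that meet there. The diagram is \emph{$A$-adequate} if $\G(D)$ has no loops, \emph{$B$-adequate} if its mirror image is $A$-adequate, and \emph{adequate} if it is both.

The Kauffman polynomial $\Lambda_D\in\Z[a^{\pm1},z^{\pm1}]$ \cite{Kauffman} is a regular isotopy invariant. It equals $1$ on the crossingless circle and is multiplied by $a^{\pm1}$ when a kink of sign $\pm$ is added. It satisfies
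\begin{equation}\label{eq-skein}
\Lambda_D+\Lambda_{D'}=z(\Lambda_{D_A}+\Lambda_{D_B}),
\end{equation}
where $D'$, $D_A$ and $D_B$ are obtained by switching, $A$-smoothing and $B$-smoothing one crossing of $D$. For a disjoint union of diagrams,
\[
\Lambda_{D_1\sqcup D_2}=\delta\,\Lambda_{D_1}\Lambda_{D_2}, \qquad \text{where } \delta=(a+a^{-1})z^{-1}-1.
\]
If $D$ is a diagram of a knot $K$ with writhe $w$, then $F_K=a^{-w}\Lambda_D\in\Z[a^{\pm1},z]$ is an invariant of $K$. It is multiplicative under connected sum, and taking the mirror image replaces $a$ by $a^{-1}$. The Kauffman bracket is the specialization
\begin{equation}\label{eq-specialization}
\langle D\rangle=\Lambda_D(-A^3,\,A+A^{-1}).
\end{equation}
(See \cite{Lickorish}.)

\begin{proposition}[\cite{LT,DL,St-coeff}]\label{prop-bracket}
Let $D$ be a connected $A$-adequate diagram with $c$ crossings. Suppose that $\G(D)$ has $v$ vertices and $e$ pairs of adjacent vertices. Then
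\[
\langle D\rangle=(-1)^{v-1}A^{c+2v-2}\bigl(1-(e-v+1)A^{-4}+\text{lower order terms}\bigr).
\]
\end{proposition}

\subsection{The leading part}
Give the monomial $a^rz^s$ the \emph{weight} $r+s$. For a non-zero Laurent polynomial $f=\sum f_{r,s}a^rz^s$, let $\wt f$ be the largest weight of a monomial occurring in $f$. We set $\wt 0=-\infty$. The \emph{leading part} of a non-zero $f$ is
\[
\phi_f(t)=\sum_{r+s=\wt f}f_{r,s}\,t^r .
\]
Clearly $\wt(fg)=\wt f+\wt g$ and $\phi_{fg}=\phi_f\phi_g$. For example, $\wt\delta=0$ and $\phi_\delta=t-1$.

For a graph $\G$ with $v\geq1$ vertices and chromatic polynomial $\chi_\G$, put
\[
\psi_\G(t)=\frac{(-1)^v\chi_\G(1-t)}{t-1}.
\]
The usual properties of the chromatic polynomial give the following.
\begin{itemize}
\item $\psi_\G=1$ if $\G$ is a single vertex, and $\psi_{\G_1\sqcup\G_2}=(t-1)\psi_{\G_1}\psi_{\G_2}$.
\item $\psi_\G=0$ if $\G$ has a loop.
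\item $\psi_\G=\psi_{\G-x}+\psi_{\G/x}$ if the edge $x$ is not a loop.
\item If $\G$ has no loops and has $e$ pairs of adjacent vertices, then $\chi_\G(y)=y^v-ey^{v-1}+\cdots$. Hence
\begin{equation}\label{eq-psi-top}
\psi_\G=t^{v-1}+(e-v+1)t^{v-2}+\text{lower order terms}.
\end{equation}
\end{itemize}
We write $\psi_D$ for $\psi_{\G(D)}$. The next lemma is Thistlethwaite's theorem \cite{Th}, stated in terms of $\G(D)$ in place of the checkerboard graph. We give a direct proof of this version.

\begin{lemma}\label{lemma-thistlethwaite}
Let $D$ be a link diagram with $c$ crossings. Then $\wt\Lambda_D\leq c$, with equality if and only if $D$ is $A$-adequate. In that case, the leading part of $\Lambda_D$ is $\psi_D$.
\end{lemma}

\begin{proof}
Put $R_D=\Lambda_D-z^c\psi_D(a/z)$. Every monomial of $z^c\psi_D(a/z)$ has weight $c$, and $\psi_D\neq0$ exactly when $D$ is $A$-adequate. So it suffices to prove that
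\begin{equation}\label{eq-remainder}
\wt R_D<c.
\end{equation}
We use induction on $c$. Since $\wt\delta=0$ and $\phi_\delta=t-1$, inequality \eqref{eq-remainder} holds for a disconnected diagram once it holds for each connected piece. It also holds for the crossingless circle. So assume that $D$ is connected and $c>0$.

Let $D'$ be obtained from $D$ by switching a crossing $x$. The all-$A$ states of $D$ and $D'$ differ by one merge or split of circles. So $x$ is a loop in exactly one of $\G(D)$ and $\G(D')$. Suppose it is a loop in $\G(D')$. Then $\psi_{D'}=0$, $\G(D_A)=\G(D)-x$ and $\G(D_B)=\G(D)/x$. Therefore
\[
\psi_D+\psi_{D'}=\psi_{D_A}+\psi_{D_B}.
\]
This identity is symmetric in $D$ and $D'$, so it holds in the other case too. Together with \eqref{eq-skein}, it gives
\[
R_D+R_{D'}=z(R_{D_A}+R_{D_B}).
\]
By induction, the right hand side has weight less than $c$. Hence \eqref{eq-remainder} holds for $D$ if and only if it holds for $D'$.

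After switching crossings, we may thus assume that $D$ represents an unlink, say with $k$ components. After switching all crossings if necessary, we may also assume that its writhe $w$ is at most $0$. Then $\Lambda_D=a^w\delta^{k-1}$ has weight $w<c$. It remains to show that $\psi_D=0$.

Suppose instead that $D$ is $A$-adequate, with $v$ circles in its all-$A$ state. Then $v\geq2$, because $c>0$. Also $c\geq 2(k-1)$, because $D$ is connected and any two components cross an even number of times. Comparing Proposition \ref{prop-bracket} with $\langle D\rangle=(-A^3)^w(-A^2-A^{-2})^{k-1}$, we get
\[
3w=c+2v-2k\geq 2.
\]
This contradicts $w\leq0$.
\end{proof}

\begin{corollary}\label{cor-negative}
For any diagram $D$ of a knot $K$, we have $2c_-(D)\geq\wt F_K$, with equality if and only if $D$ is $A$-adequate.
\end{corollary}

\begin{proof}
If $D$ has $c$ crossings and writhe $w$, then $\wt F_K=\wt\Lambda_D-w$ and $2c_-(D)=c-w$.
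\end{proof}

\subsection{A test for $A$-adequacy}
The number $e-v+1$ occurs both in Proposition \ref{prop-bracket} and in \eqref{eq-psi-top}. This gives a condition on the Kauffman polynomial that does not refer to a diagram.

\begin{definition}\label{def-consistent}
A non-zero $f\in\Z[a^{\pm1},z]$ is \emph{consistent} if there are integers $\rho$ and $\beta$ such that
\begin{align*}
\phi_f(t)&=t^\rho+\beta t^{\rho-1}+\text{lower order terms},\\
f(-A^3,A+A^{-1})&=\pm A^{\wt f+2\rho}\bigl(1-\beta A^{-4}+\text{lower order terms}\bigr).
\end{align*}
\end{definition}

\begin{lemma}\label{lemma-test}
\begin{enumerate}
\item For any $k\in\Z$, $f$ is consistent if and only if $a^kf$ is.
\item If $f$ and $fg$ are consistent, then so is $g$.
\item If a knot $K$ is $A$-adequate, then $F_K$ is consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication by $a^k$ adds $k$ to both $\wt f$ and $\rho$, and multiplies the specialization by $(-A^3)^k$.

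(2) Let $(\rho_1,\beta_1)$ and $(\rho_2,\beta_2)$ be the integers belonging to $f$ and $fg$. Divide the two expansions for $fg$ by those for $f$, as series in $t^{-1}$ and in $A^{-1}$. This gives the required expansions for $g$, with $\rho=\rho_2-\rho_1$ and $\beta=\beta_2-\beta_1$.

(3) Let $D$ be an $A$-adequate diagram of $K$ with $c$ crossings, and let $v$ and $e$ be as in Proposition \ref{prop-bracket}. By Lemma \ref{lemma-thistlethwaite} and \eqref{eq-psi-top}, $\Lambda_D$ has weight $c$ and satisfies the first condition with $\rho=v-1$ and $\beta=e-v+1$. The second condition is then \eqref{eq-specialization} together with Proposition \ref{prop-bracket}. Now apply (1).
\end{proof}

\section{The Crossing Numbers of Kanenobu Knots}\label{sec-kanenobu}

In this section we write
\[
\Lambda(p,q)=\Lambda_{D(p,q)},\qquad n=|p|+|q|=P+N,\qquad w=p+q=P-N.
\]
By (K1), $w$ is the writhe of $D(p,q)$. So $\Lambda(p,q)=a^wF_{K(p,q)}$.

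\subsection{Reducing the twist regions}
We first reduce each twist region to at most one crossing. The following lemma is the two-variable form of Kanenobu's computation of the $Q$-polynomial, together with his formula for the Jones polynomial \cite{Kan2}. Put
\[
G(p,q)=\Lambda(p,q)-a^{p+q}.
\]

\begin{lemma}\label{lemma-recursion}
For all $p,q\in\Z$,
\begin{equation}\label{eq-recursion}
G(p+1,q)+G(p-1,q)=z\,G(p,q)=G(p,q+1)+G(p,q-1).
\end{equation}
Moreover, with $E=A^8-A^4+1-A^{-4}+A^{-8}$,
\begin{equation}\label{eq-bracket}
\langle D(p,q)\rangle=(-A^3)^w+A^{-w}(E^2-1).
\end{equation}
\end{lemma}

\begin{proof}
Add one positive crossing $x$ at the end of the first twist region of $D(p,q)$. The result is regularly isotopic to $D(p+1,q)$, and switching $x$ gives a diagram regularly isotopic to $D(p-1,q)$. The $B$-smoothing of $x$ gives $D(p,q)$. The $A$-smoothing of $x$ is the oriented smoothing, which cuts the band. By (K1) and (K2), it gives a diagram of the $2$-component unlink with writhe $w$. So \eqref{eq-skein} reads
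\[
\Lambda(p+1,q)+\Lambda(p-1,q)=z\bigl(\Lambda(p,q)+a^w\delta\bigr).
\]
Subtracting the identity $a^{w+1}+a^{w-1}=z(a^w+a^w\delta)$ gives the first half of \eqref{eq-recursion}. The second twist region gives the other half.

At the same crossing, the bracket relation reads
\[
\langle D(p+1,q)\rangle=A(-A^3)^w(-A^2-A^{-2})+A^{-1}\langle D(p,q)\rangle .
\]
Hence $\langle D(p,q)\rangle-(-A^3)^{p+q}$ is multiplied by $A^{-1}$ when $p$ increases by $1$. The same holds for $q$. Since $\langle D(0,0)\rangle=E^2$ by (K4), we obtain \eqref{eq-bracket}.
\end{proof}

Define $U_k\in\Z[z]$ by $U_0=0$, $U_1=1$ and $U_{k+1}=zU_k-U_{k-1}$. For $k\geq1$, the polynomial $U_k$ has weight $k-1$ and leading part $1$. Let $k,l\geq1$ and $\epsilon,\eta\in\{1,-1\}$. Solving \eqref{eq-recursion}, we get
\begin{align}
G(\epsilon k,0)&=U_k\,G(\epsilon,0)-U_{k-1}\,G(0,0),\label{eq-one-region}\\
G(\epsilon k,\eta l)&=U_kU_l\,G(\epsilon,\eta)-U_kU_{l-1}\,G(\epsilon,0)-U_{k-1}U_l\,G(0,\eta)+U_{k-1}U_{l-1}\,G(0,0).\label{eq-two-regions}
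\end{align}

\subsection{The leading part of $\Lambda(p,q)$}
Put $b=a+a^{-1}$. The Kauffman polynomials of the knots in (K4) are given by the following formulas \cite{Atlas}:
\begin{align*}
F_{4_1}={}&bz^3+b^2z^2-bz-b^2+1,\\
F_{8_9}={}&bz^7+2b^2z^6+(2b^3-6b)z^5+(b^4-8b^2)z^4-(4b^3-11b)z^3\\
&-(2b^4-12b^2)z^2+(b^3-2b)z-2b^2+1,
\end{align*}
and, for one of the two mirror images of $8_8$,
\begin{equation}\label{eq-88}
\begin{split}
aF_{8_8}={}&(1+a^{-2})z^7+(2a+4a^{-1}+2a^{-3})z^6+(2a^2+1+a^{-4})z^5\\
&+(2a^3-a-9a^{-1}-6a^{-3})z^4+(a^4-3-5a^{-2}-3a^{-4})z^3\\
&+(-2a^3-a+5a^{-1}+4a^{-3})z^2+(-a^4-a^2+1+3a^{-2}+2a^{-4})z\\
&+a^3+2a-a^{-1}-a^{-3}.
\end{split}
\end{equation}
If $K(1,0)$ were the other mirror image, then $\Lambda(1,0)$ would contain the monomial $a^4z^7$, of weight $11$. This is impossible by Lemma \ref{lemma-thistlethwaite}, since $D(1,0)$ has $9$ crossings. So $\Lambda(1,0)$ is the polynomial \eqref{eq-88}.

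By (K3), $G(p,q)=G(q,p)$, and $G(-p,-q)$ is obtained from $G(p,q)$ by replacing $a$ with $a^{-1}$. We can now read off the first four rows of the following table.
\begin{equation}\label{eq-initial}
\begin{array}{l|c|l}
 & \text{weight} & \text{leading part}\\ \hline
G(0,0) & 8 & t^2+2t^3+t^4\\
G(1,0)=G(0,1) & 7 & 1+2t+2t^2+2t^3+t^4\\
G(-1,0)=G(0,-1) & 9 & t^2+2t^3+t^4\\
G(1,-1) & 8 & t+2t^2+2t^3+t^4\\
G(1,1) & 8 & 1+t\\
G(-1,-1) & 10 & t^2+2t^3+t^4
\end{array}
\end{equation}
The last two rows follow from the first four, because \eqref{eq-recursion} gives
\[
G(1,1)=zG(1,0)-G(1,-1), \qquad G(-1,-1)=zG(0,-1)-G(1,-1).
\]

\begin{remark}
The tabulated input can be checked by hand in two ways. First, $F_{4_1}$ and \eqref{eq-88} satisfy $G(1,0)+G(-1,0)=zG(0,0)$, as \eqref{eq-recursion} requires. Second, up to powers of $t$, the leading parts in the second, third and fourth rows of \eqref{eq-initial} are
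\[
(1+t)(1+t+t^2+t^3),\qquad (1+t)^2,\qquad (1+t)(1+t+t^2).
\]
These are the polynomials $\psi_\G/t$ for a triangle glued along an edge to a pentagon, to a triangle and to a square. This agrees with Lemma \ref{lemma-thistlethwaite} applied to the alternating diagrams of $8_8$, its mirror image and $8_9$.
\end{remark}

\begin{proposition}\label{prop-leading}
Suppose that $P\neq1$ and $p\geq q$. Then $\Lambda(p,q)$ has the following weight and leading part.
\[
\begin{array}{c|l|c|l}
\text{case} & \text{range} & \text{weight} & \text{leading part}\\ \hline
\mathrm{(i)} & p\leq 0,\ q\leq 0 & n+8 & t^2+2t^3+t^4\\
\mathrm{(ii)} & p\geq 2,\ q=0 & n+6 & 1+2t+t^2\\
\mathrm{(iii)} & p\geq 1,\ q\geq 1 & n+6 & 1+t\\
\mathrm{(iv)} & p\geq 2,\ q\leq -1 & n+6 & t+t^2
\end{array}
\]
Consequently,
\begin{equation}\label{eq-weight-F}
\wt F_{K(p,q)}=\begin{cases}2N+8 & \text{if } P=0,\\ 2N+6 & \text{if } P\geq 2.\end{cases}
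\end{equation}
\end{proposition}

\begin{proof}
The four cases exhaust the pairs with $P\neq1$ and $p\geq q$. The monomial $a^w$ has weight at most $n$, so it suffices to prove the table with $G(p,q)$ in place of $\Lambda(p,q)$. We use \eqref{eq-initial} throughout.

(i) The case $p=q=0$ is the first row of \eqref{eq-initial}. Otherwise apply \eqref{eq-one-region} or \eqref{eq-two-regions} with $\epsilon=\eta=-1$. The first term has weight $n+8$ and leading part $t^2+2t^3+t^4$. All other terms have weight at most $n+6$.

(ii) Apply \eqref{eq-one-region} with $\epsilon=1$ and $k=p\geq2$. Both terms have weight $n+6$. Their leading parts combine to
\[
(1+2t+2t^2+2t^3+t^4)-(t^2+2t^3+t^4)=1+2t+t^2.
\]

(iii) Apply \eqref{eq-two-regions} with $\epsilon=\eta=1$. The first term has weight $n+6$ and leading part $1+t$. The other three have weight at most $n+4$.

(iv) Apply \eqref{eq-two-regions} with $\epsilon=1$, $\eta=-1$, $k=p\geq2$ and $l=-q$. The first term has weight $(n-2)+8=n+6$. Since $U_{k-1}\neq0$, the third term has weight $(n-3)+9=n+6$. The second and fourth terms have weight at most $n+4$. So the part of weight $n+6$ is
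\[
(t+2t^2+2t^3+t^4)-(t^2+2t^3+t^4)=t+t^2.
\]

Finally, \eqref{eq-weight-F} follows because $\wt F_{K(p,q)}=\wt\Lambda(p,q)-w$ and $n-w=2N$.
\end{proof}

\subsection{The failure of $A$-adequacy}
When $P\geq2$, Corollary \ref{cor-negative} and \eqref{eq-weight-F} give only $c_-\geq N+3$. The missing crossing comes from the next proposition.

\begin{proposition}\label{prop-inconsistent}
If $P\geq2$, then $F_{K(p,q)}$ is not consistent.
\end{proposition}

\begin{proof}
By (K3), we may assume $p\geq q$. By Lemma \ref{lemma-test}(1), it suffices to show that $\Lambda(p,q)$ is not consistent. Since $E^2-1=A^{16}-2A^{12}+\cdots$, equation \eqref{eq-bracket} gives
\begin{equation}\label{eq-bracket-top}
\langle D(p,q)\rangle=
\begin{cases}
A^{16-w}\,(1-2A^{-4}+\cdots) & \text{if } w\leq 2,\\
A^{13}\,(1-3A^{-4}+\cdots) & \text{if } w=3,\\
2A^{12}+\cdots & \text{if } w=4,\\
-A^{15}\,(1-A^{-4}+\cdots) & \text{if } w=5,\\
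(-A^3)^w\,(1+0\cdot A^{-4}+\cdots) & \text{if } w\geq 6,
\end{cases}
\end{equation}
where the dots denote lower order terms.

Suppose that $\Lambda(p,q)$ is consistent, with $\rho$ and $\beta$ as in Definition \ref{def-consistent}. Its weight is $n+6$, so the top degree of $\langle D(p,q)\rangle$ must be $n+6+2\rho$. We go through cases (ii)--(iv) of Proposition \ref{prop-leading}.

In case (ii), $\rho=2$ and $\beta=2$. By \eqref{eq-bracket-top}, $\beta=2$ forces $w\leq2$. Since $w=p\geq 2$, we get $n=w=2$. The top degree is then $14$, whereas $n+6+2\rho=12$.

In case (iii), $\rho=1$ and $\beta=1$. By \eqref{eq-bracket-top}, $\beta=1$ forces $w=5$, and the top degree is $15$. Here $n=w=5$, so $n+6+2\rho=13$.

In case (iv), $\rho=2$ and $\beta=1$. Again $w=5$, and the top degree is $15$. Here $n=w+2|q|\geq7$, so $n+6+2\rho\geq17$.

Each case gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inadequate}]
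The first statement follows from Proposition \ref{prop-inconsistent} and Lemma \ref{lemma-test}(3). Taking the mirror image exchanges $A$-adequacy with $B$-adequacy and, by (K3), exchanges $P$ with $N$. This gives the second statement.
\end{proof}

\subsection{The lower bounds}
We prove the remaining two theorems together.

\begin{proof}[Proof of Theorems \ref{thm-signed} and \ref{thm-sum}]
Let $J$ be a knot with an adequate diagram $D_J$. We allow $D_J$ to be the crossingless circle. Let $D$ be any diagram of $K=K(p,q)\# J$. We claim that
\begin{equation}\label{eq-main-minus}
c_-(D)\geq N+4+c_-(D_J) \qquad \text{if } P\neq1.
\end{equation}
Since $F_K=F_{K(p,q)}F_J$, Corollary \ref{cor-negative} applied to $D$ and to $D_J$ gives
\begin{equation}\label{eq-main-weight}
2c_-(D)\geq\wt F_K=\wt F_{K(p,q)}+2c_-(D_J).
\end{equation}
If $P=0$, then \eqref{eq-main-minus} follows at once from \eqref{eq-weight-F}.

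Suppose that $P\geq2$. The polynomial $F_J$ is consistent by Lemma \ref{lemma-test}(3), and $F_{K(p,q)}$ is not consistent by Proposition \ref{prop-inconsistent}. By Lemma \ref{lemma-test}(2), $F_K$ is not consistent. So $D$ is not $A$-adequate, and the inequality in \eqref{eq-main-weight} is strict. By \eqref{eq-weight-F}, this means that
\[
c_-(D)>N+3+c_-(D_J).
\]
This proves \eqref{eq-main-minus}.

The mirror image of $D_J$ is also adequate. Applying \eqref{eq-main-minus} to the mirror images and using (K3), we get
\begin{equation}\label{eq-main-plus}
c_+(D)\geq P+4+c_+(D_J) \qquad \text{if } N\neq1.
\end{equation}
When $D_J$ is the crossingless circle, \eqref{eq-main-minus} and \eqref{eq-main-plus} are Theorem \ref{thm-signed}.

For Theorem \ref{thm-sum}, add the two inequalities. Every diagram of $K(p,q)\#J$ has at least
\[
|p|+|q|+8+c_+(D_J)+c_-(D_J)\geq |p|+|q|+8+c(J)
\]
crossings. The connected sum of $D(p,q)$ with a minimal diagram of $J$ has exactly $|p|+|q|+8+c(J)$ crossings.
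\end{proof}

\begin{thebibliography}{99}

\bibitem{Atlas}
D. Bar-Natan, S. Morrison et al., \emph{The Knot Atlas}, entries $4_1$, $8_8$ and $8_9$, \texttt{katlas.org}.

\bibitem{DL}
O. T. Dasbach and X.-S. Lin, \emph{On the head and the tail of the colored Jones polynomial}, Compos. Math. \textbf{142} (2006), 1332--1342.

\bibitem{KL}
E. Kalfagianni and C. R. S. Lee, \emph{Jones diameter and crossing number of knots}, Adv. Math. \textbf{417} (2023).

\bibitem{Kan1}
T. Kanenobu, \emph{Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. \textbf{97} (1986), 158--162.

\bibitem{Kan2}
T. Kanenobu, \emph{Examples on polynomial invariants of knots and links}, Math. Ann. \textbf{275} (1986), 555--572.

\bibitem{Kauffman}
L. H. Kauffman, \emph{An invariant of regular isotopy}, Trans. Amer. Math. Soc. \textbf{318} (1990), 417--471.

\bibitem{Kidwell}
M. E. Kidwell, \emph{On the degree of the Brandt-Lickorish-Millett-Ho polynomial of a link}, Proc. Amer. Math. Soc. \textbf{100} (1987), 755--762.

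\bibitem{Lickorish}
W. B. R. Lickorish, \emph{A relationship between link polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 109--112.

\bibitem{LT}
W. B. R. Lickorish and M. B. Thistlethwaite, \emph{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. \textbf{63} (1988), 527--539.

\bibitem{Lobb}
A. Lobb, \emph{The Kanenobu knots and Khovanov-Rozansky homology}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1447--1455.

\bibitem{QM}
K. Qazaqzeh and I. Mansour, \emph{Further study of Kanenobu knots}, arXiv preprint (2014).

\bibitem{St-coeff}
A. Stoimenow, \emph{Coefficients and non-triviality of the Jones polynomial}, J. Reine Angew. Math. \textbf{657} (2011), 1--55.

\bibitem{St-cross}
A. Stoimenow, \emph{On the crossing number of semiadequate links}, Forum Math. \textbf{26} (2014), 1187--1246.

\bibitem{Th}
M. B. Thistlethwaite, \emph{On the Kauffman polynomial of an adequate link}, Invent. Math. \textbf{93} (1988), 285--296.

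\bibitem{Watson}
L. Watson, \emph{Knots with identical Khovanov homology}, Algebr. Geom. Topol. \textbf{7} (2007), 1389--1407.

\end{thebibliography}

\end{document}
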